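\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\renewcommand{\S}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\euc}{\mathfrak e}
\newcommand{\Riem}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}

\title{Curvature and the elastic energy of non-Euclidean thin bodies at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scaling of the infimal elastic energy of the $h$-neighborhood of a submanifold $\S^k\subset\M^n$ whenever this energy is $o(h^2)$, in every dimension and codimension. It is comparable to $h^{2m+4}\fint_\S|\nabla^m\Riem|^2$, where $m$ is the order to which the curvature $\Riem$ of $\M$ vanishes along $\S$. For $k\le4(m+1)$ we compute the $\Gamma$-limit, and hence the exact constant. In particular, the $\Gamma$-limit at the scaling $h^4$, asked for by Maor and Shachar, is a von K\'arm\'an-type functional for $k\le4$ and any codimension. This range is sharp: for every $k\ge5$ we construct a smooth body for which that functional is not the $\Gamma$-limit.
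\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Non-Euclidean elasticity}
Growth, swelling and defects can leave an elastic body without any stress-free configuration. The standard model for such a body is a compact domain $\mathcal D$ in a smooth oriented Riemannian manifold $(\M^n,\g)$, $n\ge2$, with the energy
\[
E_{\mathcal D}[u]=\fint_{\mathcal D}\dist^2\big(du,\SO(\g,\euc)\big)\,d\mathrm{Vol}_\g,\qquad u\in W^{1,2}(\mathcal D;\R^n).
\]
Here $\SO(\g,\euc)$ is the bundle of orientation preserving linear isometries from the tangent spaces of $\M$ to Euclidean space, and $\fint$ denotes an average. The infimum is positive if the curvature tensor $\Riem$ does not vanish identically \cite{LP11}. We study how the infimum depends on $\Riem$ when the body is thin.

\subsection{Thin elastic bodies}
Let $\S^k\subset\M^n$, $0\le k<n$, be a smooth, compact, connected, oriented submanifold with a possibly empty Lipschitz boundary. Let $N\S$ be its normal bundle, and set
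\[
\S_h=\{\exp_x(z):x\in\S,\ z\in N_x\S,\ |z|\le h\}.
\]
One would like to know the size of $\inf E_{\S_h}$ as $h\to0$, and the $\Gamma$-limit of the correspondingly rescaled energies. The closest earlier results are the following.

\paragraph{General dimension and codimension}
Kupferman and Solomon \cite{KS14} found the $\Gamma$-limit of $h^{-2}E_{\S_h}$. By analyzing its zeros, Maor and Shachar \cite[Theorem 1.2]{MS19} showed that $\inf E_{\S_h}=o(h^2)$ if and only if there are a smooth map $F:\S\to\R^n$ and a smooth section $q$ of $\SO(\g,\euc)|_\S$ with
\begin{equation}\label{H}
dF=q|_{T\S},\qquad q\text{ parallel along }\S.
\end{equation}
(They state the parallelism on normal vectors only; on tangent vectors it then follows from the Gauss formula.) If \eqref{H} fails, then $\inf E_{\S_h}\ge ch^2$ by \cite{KS14}. For simply connected $\S$, \eqref{H} is equivalent to $\Riem(X,Y)=0$ for all $X,Y\in T\S$. Under \eqref{H}, it is proved in \cite{MS19} that
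\[
ch^4\fint_\S|\Riem|^2+o(h^4)\le\inf E_{\S_h}\le Ch^4 .
\]
Questions 2 and 3 of that paper ask for a sufficient condition for $\inf E_{\S_h}=o(h^4)$, and for the $\Gamma$-limit of $h^{-4}E_{\S_h}$ in any dimension and codimension.

\paragraph{Plates/shells ($n=3$, $k=2$)}
For films over a planar domain, the scaling $h^4$ was treated in \cite{LRR17,LL20}. Lewicka \cite{Lew20} then proved that only even powers of $h$ occur below it, and found all the corresponding $\Gamma$-limits. These works build on the Euclidean theories of plates \cite{FJM06} and shells \cite{LMP10}.

\paragraph{Rods ($k=1$)}
Kr\"omer and M\"uller \cite{KM25} computed the $\Gamma$-limit of $h^{-4}E_{\S_h}$ when $\S$ is a geodesic segment. They allow a curved target manifold in place of $\R^n$.

\paragraph{Other limits}
For balls ($k=0$) the $\Gamma$-limit at the scaling $h^4$ is in \cite{MS19}, and in \cite{KM21} for curved targets. Upper bounds for energies larger than $h^2$, which we do not consider, are given in \cite{LLi26}.

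\subsection{Main results}
Define the order of vanishing of the curvature along $\S$ by
\[
m=\inf\{j\ge0:\ \nabla^j\Riem\text{ does not vanish identically on }\S\}\in\{0,1,\dots,\infty\}.
\]
Our first result has no restriction on the dimensions or on the topology of $\S$.

\begin{theorem}\label{thm:scaling}
Assume \eqref{H}.
\begin{enumerate}
\item If $m<\infty$, there are $c,C>0$, depending only on $n,k,m$, such that for all small $h$,
\[
c\,h^{2m+4}\fint_\S|\nabla^m\Riem|^2\ \le\ \inf E_{\S_h}\ \le\ C\,h^{2m+4}\fint_\S|\nabla^m\Riem|^2 .
\]
\item If $m=\infty$, then $\inf E_{\S_h}=O(h^N)$ for every $N$. If moreover $\g$ is real-analytic, then $\inf E_{\S_h}=0$ for small $h$.
\end{enumerate}
\end{theorem}

An immediate consequence answers Question 2 of \cite{MS19}.

\begin{corollary}
$\inf E_{\S_h}=o(h^4)$ if and only if \eqref{H} holds and $\Riem|_\S\equiv0$. In that case $\inf E_{\S_h}=O(h^6)$.
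\end{corollary}

We now describe the limit functional. Let $m<\infty$ and $p=m+2$. For $x\in\S$ we identify $T_x\M$ with $\R^n$ by $q_x$. Let $P,P^\perp$ be the orthogonal projections onto $T_x\S$ and $N_x\S$, and let $B_x$ be the unit ball of $N_x\S$. For $y\in N_x\S$ define the matrices
\begin{equation}\label{K}
\Riem_y:Y\mapsto(\nabla^{p-2}_{y,\dots,y}\Riem)(Y,y)y,\qquad
K(x,y)=\frac1{p!}\,\Riem_y\Big(P+\frac{p-1}{p+1}P^\perp\Big).
\end{equation}
The sign of $\Riem$ is such that the Jacobi equation reads $J''+\Riem(J,\dot\gamma)\dot\gamma=0$.

We write $\sym G=\frac12(G+G^T)$. For a linear map $L:T_x\S\to\R^{n\times n}$, let $L[y]$ be the matrix $X\mapsto L(PX)y$. For $\beta:B_x\to\R^n$, let $\nabla_y\beta=d\beta\circ P^\perp$. Given a symmetric matrix $e=PeP$ and a linear map $L:T_x\S\to\mathfrak{so}(n)$, set
\begin{equation}\label{Q}
Q_x(e,L)=\min_{\beta\in W^{1,2}(B_x;\R^n)}\fint_{B_x}\big|\sym\big(e+L[y]+\nabla_y\beta+K(x,y)\big)\big|^2dy,
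\qquad Q_x^-=\min_{e,L}Q_x(e,L).
\end{equation}
The minima exist by Korn's inequality. Here $e$ describes stretching, $L$ bending and twisting, and $\beta$ the warping of the cross-section.

For $w:\S\to\R^n$ let $\nabla_\S w=dw\circ P$ and $\ell(w)=P(\sym\nabla_\S w)P$. Following \cite{LMP10}, we introduce the spaces of infinitesimal isometries and of finite strains,
\begin{align*}
\cA&=\{A\in W^{1,2}(\S;\mathfrak{so}(n)):\ AP=\nabla_\S V\text{ for some }V:\S\to\R^n\},\\
\cB&=\text{the $L^2$-closure of }\{\ell(w):w\in C^\infty(\S;\R^n)\}.
\end{align*}
With $\delta_{m0}$ the Kronecker symbol, the limit functional is
\begin{equation}\label{I}
I(A)=\inf\Big\{\fint_\S Q_x(e,dA):\ e\in L^2,\ \ e-\tfrac12\delta_{m0}\,PA^TAP\in\cB\Big\},\qquad A\in\cA .
\end{equation}
It is of von K\'arm\'an type for $m=0$, and quadratic for $m\ge1$.

\begin{theorem}\label{thm:limit}
Assume \eqref{H}, $m<\infty$ and $k\le4(m+1)$. Then $h^{-2m-4}E_{\S_h}$ $\Gamma$-converges to $I$, in the sense of Theorem~\ref{thm:Gamma}, and
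\[
\lim_{h\to0}\frac1{h^{2m+4}}\inf E_{\S_h}=\min_{\cA}I>0 .
\]
If $\S$ is a point or an arc, geodesic or not, the limit equals $\fint_\S Q_x^-$.
\end{theorem}

For $k\le4$ this covers every order $m$ and every codimension. For $m=0$, which is Question 3 of \cite{MS19}, the bound on $k$ cannot be improved.

\begin{theorem}\label{thm:example}
For every $k\ge5$ there is a smooth $\S^k\subset\M^n$, $n=k(k+3)/2$, which satisfies \eqref{H} and $m=0$, and for which $I$ is not the $\Gamma$-limit of $h^{-4}E_{\S_h}$. More precisely, there are configurations $u_h$ converging to $A=0$ with
\[
\limsup_{h\to0}h^{-4}E_{\S_h}[u_h]<I(0).
\]
\end{theorem}

The compactness argument follows the scheme of \cite{FJM06,LMP10}, and three further ingredients are needed. A Jacobi field computation shows that one explicit configuration is isometric up to order $p$, for every $m$; this replaces the inductive expansions of \cite{Lew20}. When $k>4$ the quadratic term $A^TA$ need not be square integrable, and we control it by smoothing at the length scale $\sqrt h$; this produces the bound $k\le4(m+1)$. Finally, Theorem~\ref{thm:example} rests on a smooth submanifold that carries a singular self-equilibrated stress.

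\paragraph{Open questions}
\begin{enumerate}
\item For $k>4(m+1)$ we determine the scaling, but not the constant. We do not know whether $h^{-2m-4}\inf E_{\S_h}$ always converges in this range.
\item Is the bound $k\le4(m+1)$ sharp also for $m\ge1$?
\item Do the results extend to curved targets, as in \cite{KM21,KM25}?
\end{enumerate}

\paragraph{Structure of this paper}
Section~\ref{sec:Gamma} states and proves the $\Gamma$-convergence result, and deduces Theorems~\ref{thm:scaling} and \ref{thm:limit} from it. Section~\ref{sec:example} contains the construction for Theorem~\ref{thm:example}.

\section{$\Gamma$-limit of the elastic energy of shrinking tubes}\label{sec:Gamma}

Throughout this section we assume \eqref{H} and use the following notation.
\begin{itemize}
\item $\Omega=\{(x,y):x\in\S,\ y\in B_x\}$, with the product measure. Functions on $\S_h$ are viewed as functions on $\Omega$ through $(x,y)\mapsto\exp_x(hy)$. The normalized volume measures of $\S_h$ and $\Omega$ agree up to a factor $1+O(h)$.
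\item $\|\cdot\|_r$ and $\|\cdot\|_{1,2}$ are the normalized $L^r$ and $W^{1,2}$ norms on $\S$ or $\Omega$.
\item $u_0(\exp_xz)=F(x)+z$. This is an immersion of $\S_h$ for small $h$. For a configuration $u$ we set $Du=du\circ(du_0)^{-1}\in\R^{n\times n}$.
\item For $f:\Omega\to\R^n$, $\nabla_Hf$ is the matrix sending $X$ to the derivative of $f$ along the horizontal lift of $PX$, with respect to the normal connection. Averaging over $B_x$ turns $\nabla_H$ into $\nabla_\S$, because normal parallel transport is an isometry between the fibers. The matrix $\Sigma=\nabla_Hy$ is bounded and satisfies $\Sigma=P\Sigma P$.
\item We say that \emph{$u_h$ converges to $A$} if $h^{1-p}(Du_h-\Id)\to A$ in $L^2(\Omega)$.
\end{itemize}

\begin{theorem}\label{thm:Gamma}
Let $m<\infty$ and $p=m+2$.
\begin{enumerate}
\item Compactness: if $E_{\S_h}[u_h]=O(h^{2p})$, there are $O_h\in\SO(n)$ such that a subsequence of $O_hu_h$ converges to some $A\in\cA$.
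\item Lower bound: let $u_h$ converge to $A$, and suppose that $\mathcal E=\liminf h^{-2p}E_{\S_h}[u_h]$ is finite. Then $A\in\cA$ and $\mathcal E\ge\fint_\S Q_x^-$. If $k\le4(p-1)$, then $\mathcal E\ge I(A)$.
\item Recovery sequence: let $A\in\cA$, and assume that $k\le4(p-1)$ or that $A$ is smooth. Then there are $u_h$ converging to $A$ with $\limsup h^{-2p}E_{\S_h}[u_h]\le I(A)$.
\end{enumerate}
\end{theorem}

\subsection{The distortion of the normal exponential map}
Let $\theta:T_{\exp_xz}\M\to\R^n$ be parallel transport back to $x$ along $t\mapsto\exp_x(tz)$, followed by $q_x$. Then $\theta\in\SO(\g,\euc)$.

\begin{lemma}\label{lem:exp}
Let $p$ be any finite integer with $2\le p\le m+2$, and define $K$ by \eqref{K}. Then, uniformly in $x\in\S$,
\[
du_0\circ\theta^{-1}=\Id+K(x,z)+O(|z|^{p+1}).
\]
Thus, in the local coordinates given by $u_0$, we have $\g=\Id-2\sym K(x,z)+O(|z|^{p+1})$.
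\end{lemma}

\begin{proof}
Take a curve $(x(s),z(s))$ in $N\S$ through $(x,z)$, and let $X=x'(0)$ and $\zeta=z'(0)$. Since $q$ is parallel, $\zeta$ is both the derivative of $z(s)$ in $\R^n$ and its covariant derivative in $\M$.

The map $du_0$ sends the velocity of $\exp_{x(s)}z(s)$ to $Y=X+\zeta$. Since $P\zeta=O(|z||X|)$, we have $X=PY+O(|z||Y|)$ and $\zeta=P^\perp Y+O(|z||Y|)$.

The map $\theta$ sends the same velocity to $J(1)$, where $J$ is the Jacobi field of the variation $\exp_{x(s)}(tz(s))$, written in a parallel frame:
\[
J''+\Riem(t)J=0,\quad J(0)=X,\quad J'(0)=\zeta,\qquad
\Riem(t)=\frac{t^{p-2}}{(p-2)!}\Riem_z+O(|z|^{p+1}).
\]
The last formula is Taylor's expansion along the geodesic, in which the lower order terms vanish because $p-2\le m$. It follows that $J(t)=PY+tP^\perp Y+O(|z||Y|)$, and so
\[
J(1)=Y-\int_0^1(1-t)\Riem(t)J(t)\,dt=Y-K(x,z)Y+O(|z|^{p+1}|Y|).
\]
Here we used $\int_0^1(1-t)t^j\,dt=\frac1{(j+1)(j+2)}$ for $j=p-2$ and $j=p-1$. Inverting the map $Y\mapsto J(1)$ proves the lemma.
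\end{proof}

From now on $p=m+2<\infty$, unless stated otherwise. The lemma gives, on $\Omega$,
\begin{equation}\label{density}
\dist\big(du,\SO(\g,\euc)\big)=\dist\Big(Du\,\big(\Id+h^pK+O(h^{p+1})\big),\SO(n)\Big),
\end{equation}
where the error term does not depend on $u$.

\subsection{Smoothing on the mid-surface}
The next lemma is a version, valid up to the boundary, of the quadratic commutator estimates used for isometric immersions in \cite{CDS12}.

\begin{lemma}\label{lem:smooth}
Let $k\ge1$. For small $s>0$ there are linear operators $\mathcal J_s:L^1(\S)\to C^\infty(\S)$, applied entrywise to vectors and matrices, with the following properties.
\begin{enumerate}
\item[(a)] $\|\mathcal J_sf\|_{r'}\le Cs^{-k(1/r-1/r')}\|f\|_r$ for $1\le r\le r'<\infty$. Both $\mathcal J_s$ and its adjoint converge strongly to the identity on $L^2$.
\item[(b)] If $b$ is smooth and $f=a+\rho$, then $\|\mathcal J_s(bf)-b\mathcal J_sf\|_2\le C_b(s^2\|a\|_{1,2}+s\|\rho\|_2)$.
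\item[(c)] If $\nabla_\S v=a+\rho$, then $\|\nabla_\S\mathcal J_sv-\mathcal J_s\nabla_\S v\|_2\le C(s^2\|a\|_{1,2}+s\|\rho\|_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite smooth partition of unity $\chi_i$, subordinate to smooth charts. Since $\partial\S$ is Lipschitz, we can arrange that each chart comes with an open ball of vectors $\xi$ such that $x+t\xi\in\S$ for all $x\in\S\cap\operatorname{supp}\chi_i$ and all small $t\ge0$. Choose a smooth, possibly sign-changing, function $\eta_i$ supported in this ball, with $\int\eta_i=1$ and $\int\xi\,\eta_i(\xi)\,d\xi=0$. Define
\[
f^i_s(x)=\int\eta_i(\xi)f(x+s\xi)\,d\xi,\qquad\mathcal J_sf=\sum_i\chi_if^i_s .
\]
Part (a) follows from Young's inequality and the density of $C_c^\infty(\operatorname{int}\S)$.

For (b), we drop the index $i$ and write
\[
(bf)_s-bf_s=a\,(b_s-b)+\int\eta(\xi)\big[b(x+s\xi)-b(x)\big]\big[a(x+s\xi)-a(x)+\rho(x+s\xi)\big]d\xi .
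\]
The moment condition gives $b_s-b=O(s^2)$. The $L^2$ norm of $a(\cdot+s\xi)-a$ is at most $Cs\|a\|_{1,2}$. This proves (b).

For (c), coordinate derivatives commute with $v\mapsto v^i_s$, so the terms $\chi_i(\nabla_\S v^i_s-(\nabla_\S v)^i_s)$ are commutators of the kind just estimated. The remaining term is $\sum_i(v^i_s-v)\otimes\nabla\chi_i$, because $\sum_i\nabla\chi_i=0$. Write $dv=a'+\rho'$ in coordinates. By the moment condition,
\[
v_s(x)-v(x)=\int\eta(\xi)\int_0^s\big[a'(x+t\xi)-a'(x)+\rho'(x+t\xi)\big]\xi\,dt\,d\xi ,
\]
and this satisfies the required bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Gamma} ($\Gamma$-convergence)}
Three elementary facts are used for both bounds.

First, the chain rule gives $\nabla_yu=h\,Du\,P^\perp$ and $\nabla_Hu=Du\,(P+h\Sigma)$. Suppose that
\begin{equation}\label{ansatz}
u=f(x)+hU(x)y+h^{p+1}\beta(x,y),\qquad G=h^{-p}(Du-U).
\end{equation}
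Substituting into the chain rule, we obtain
\begin{equation}\label{identity}
GP^\perp=\nabla_y\beta,\qquad G(P+h\Sigma)=h^{-p}(\nabla_\S f-UP)+h^{1-p}dU[y]+h\nabla_H\beta .
\end{equation}

Second, if $Z_h\wto Z$ in $L^2(\Omega)$, then
\begin{equation}\label{linearize}
\liminf h^{-2p}\fint_\Omega\dist^2(\Id+h^pZ_h,\SO(n))\ge\fint_\Omega|\sym Z|^2,
\end{equation}
and the left-hand side converges to the right-hand side if $Z_h\to Z$ strongly. Indeed, $\dist^2(\Id+N,\SO(n))$ equals $|\sym N|^2+O(|N|^3)$ and is at most $|N|^2$. For weak convergence, restrict the integral to $\{|Z_h|\le h^{-1}\}$, whose indicator tends to $1$ in measure. For strong convergence, use Vitali's theorem.

Third, for any matrix $N$ we have $\sym N=P(\sym N)P+\sym\nabla_y(N'y)$, with $N'$ depending linearly on $N$. Hence, for $N\in L^2(\S;\R^{n\times n})$ and $A\in\cA$,
\begin{equation}\label{absorb}
\inf_\beta\fint_\Omega\big|\sym(N+dA[y]+\nabla_y\beta+K)\big|^2=\fint_\S Q_x\big(P(\sym N)P,dA\big).
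\end{equation}
The infimum is over all $\beta$ with $\beta,\nabla_y\beta\in L^2(\Omega)$ or, by density, over all smooth $\beta$.

\subsubsection{Rigidity}
We use the rigidity theorem of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM02}: on a bounded Lipschitz domain in $\R^n$, every $W^{1,2}$ map $v$ admits $R\in\SO(n)$ with $\|\nabla v-R\|_{L^2}\le C\|\dist(\nabla v,\SO(n))\|_{L^2}$. The constant is invariant under dilations, and is uniform over uniformly bi-Lipschitz equivalent domains (see also \cite{FJM06}).

\begin{lemma}\label{lem:rigid}
For every $u\in W^{1,2}(\S_h;\R^n)$ there is a Lipschitz map $U:\S\to\R^{n\times n}$ with $|U|\le\sqrt n$ and
\[
\|Du-U\|_2+h\|dU\|_2+\|\dist(U,\SO(n))\|_2\le C\big(E_{\S_h}[u]^{1/2}+h^p\big).
\]
\end{lemma}

\begin{proof}
By \eqref{density}, $\|\dist(Du,\SO(n))\|_2\le C(E_{\S_h}[u]^{1/2}+h^p)$.

Take a maximal $h$-separated set in $\S$, and a partition of unity $\chi_i$ subordinate to the $2h$-balls around its points, with $|d\chi_i|\le C/h$. Each of these balls lies in a set $\omega_i\subset\S$ which is the image of a cube of side $Ch$ under one of finitely many bi-Lipschitz charts. The sets $\omega_i$ have bounded overlap.

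Let $\hat\omega_i$ be the part of $\S_h$ above $\omega_i$. For small $h$, the map $u_0$ is injective on $\hat\omega_i$, and the sets $h^{-1}u_0(\hat\omega_i)$ are uniformly bi-Lipschitz equivalent to a fixed cylinder. The rigidity theorem, applied to $u\circ u_0^{-1}$, gives rotations $R_i$ with
\[
\int_{\hat\omega_i}|Du-R_i|^2\le C\int_{\hat\omega_i}\dist^2(Du,\SO(n)).
\]
Set $U=\sum_i\chi_iR_i$. At every point of $\Omega$ we have $Du-U=\sum_i\chi_i(Du-R_i)$ and $dU=\sum_i(R_i-Du)\,d\chi_i$. Summing over $i$ gives the first two bounds. The third follows from the triangle inequality.
\end{proof}

\subsubsection{Compactness and lower bound (parts 1 and 2)}
Let $E_{\S_h}[u_h]=O(h^{2p})$, and let $U_h$ be given by Lemma~\ref{lem:rigid}. By the Poincar\'e inequality, $U_h$ is within $O(h^{p-1})$ of a constant rotation $O_h^{-1}$ in $W^{1,2}(\S)$. After replacing $u_h$ by $O_hu_h$, the fields
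\[
A_h=h^{1-p}(U_h-\Id)
\]
are bounded in $W^{1,2}(\S)$. Along a subsequence they converge to some $A$, weakly in $W^{1,2}$ and strongly in $L^2$. Since $\|Du_h-U_h\|_2=O(h^p)$, the maps $u_h$ converge to $A$.

In part 2 we first pass to a subsequence realizing the lower limit. The same conclusions then hold with $O_h=\Id$, by the assumed convergence. Below we extract further subsequences without mention.

\emph{Step 1: the limit of the displacement.}
Let $f_h$ be the average of $u_h$ over the fibers, and define $\beta_h,G_h$ by \eqref{ansatz} with $f=f_h$ and $U=U_h$. Then $G_h$ is bounded in $L^2$, and $\beta_h$ has zero fiber averages. By the first identity in \eqref{identity} and the Poincar\'e inequality on the fibers, $\beta_h$ and $\nabla_y\beta_h$ are bounded in $L^2$. Averaging the second identity over the fibers shows that
\[
H_h=h^{-p}(\nabla_\S f_h-U_hP)
\]
is bounded in $L^2(\S)$. Let $G,\beta,H$ be the weak limits. Since $h\nabla_H\beta_h\to0$ in distributions, \eqref{identity} yields
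\begin{equation}\label{Glimit}
G=H+dA[y]+\nabla_y\beta .
\end{equation}
Moreover, $V_h=h^{1-p}(f_h-F)$ satisfies
\begin{equation}\label{Vh}
\nabla_\S V_h=A_hP+hH_h .
\end{equation}
Therefore $AP=\nabla_\S V$ for some $V$.

\emph{Step 2: the limit of the strain.}
Let $R_h(x)$ be a measurable choice of a rotation nearest to $U_h(x)$. Then $U_h=R_h(\Id+h^pT_h)$, where $T_h$ is symmetric and bounded in $L^2$, and $h^pT_h$ is uniformly bounded. Also $R_h\to\Id$ in $L^2$. Let $T_h\wto T$. Computing $U_h^TU_h$ in two ways, we get
\begin{equation}\label{Th}
h^{-1}\sym A_h+\tfrac12h^{p-2}A_h^TA_h=T_h+\tfrac12h^pT_h^2\wto T\quad\text{in }L^2,
\end{equation}
because $h^pT_h^2$ is bounded in $L^2$ and tends to $0$ in $L^1$. Multiplying by $h$ shows that $\sym A=0$. Hence $A\in\cA$, which proves part 1.

Next, $R_h^TDu_h=\Id+h^p(T_h+R_h^TG_h)$, and $T_h+R_h^TG_h\wto T+G$. By \eqref{density}, \eqref{linearize}, \eqref{Glimit} and \eqref{absorb},
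\[
\liminf h^{-2p}E_{\S_h}[u_h]\ge\fint_\Omega|\sym(T+G+K)|^2\ge\fint_\S Q_x(e,dA),\qquad e=P(T+\sym H)P .
\]
The right-hand side is at least $\fint_\S Q_x^-$.

\emph{Step 3: the constraint on $e$.}
It remains to show that $e$ is admissible in \eqref{I} when $k\le4(p-1)$. By \eqref{Vh} and \eqref{Th},
\begin{equation}\label{eh}
e_h:=h^{-1}\ell(V_h)+\tfrac12h^{p-2}PA_h^TA_hP\wto e\quad\text{in }L^2 .
\end{equation}
If $k\le4$, then $A_h$ is bounded in $L^4$, so $A_h^TA_h\wto A^TA$ in $L^2$. Since $\ell(V_h)\in\cB$ and $\cB$ is weakly closed, $e$ is admissible.

Now let $4<k\le4(p-1)$, so that $p\ge3$. Fix $\e>0$ and put $s=\e\sqrt h$. By \eqref{Vh} and Lemma~\ref{lem:smooth}(b,c), we have $\|\ell(\mathcal J_sV_h)-\mathcal J_s\ell(V_h)\|_2\le C(s^2+sh)$. Hence
\[
h^{-1}\ell(\mathcal J_sV_h)=\mathcal J_se_h-\tfrac12h^{p-2}\mathcal J_s(PA_h^TA_hP)+r_h,\qquad\limsup\|r_h\|_2\le C\e^2 .
\]
By Lemma~\ref{lem:smooth}(a), $\mathcal J_se_h\wto e$. By the Sobolev embedding, $A_h^TA_h$ is bounded in $L^{k/(k-2)}$, so
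\[
h^{p-2}\|\mathcal J_s(PA_h^TA_hP)\|_2\le Ch^{p-2}s^{-(k-4)/2}=C\e^{-(k-4)/2}h^{p-1-k/4}.
\]
This is bounded as $h\to0$. The same term tends to $0$ in $L^1$, because $p\ge3$, and so it tends to $0$ weakly in $L^2$. Since $\ell(\mathcal J_sV_h)\in\cB$, we conclude that $\dist(e,\cB)\le C\e^2$. As $\e$ is arbitrary, $e\in\cB$. This proves part 2.

\subsubsection{Upper bound (part 3)}
Let $A\in\cA$, with $AP=\nabla_\S V$. We first find smooth $V_h$ and smooth skew-symmetric $A_h$ such that
\begin{equation}\label{approx}
\|A_h-A\|_{1,2}\to0,\qquad\|\nabla_\S V_h-A_hP\|_2=o(h),\qquad
\begin{cases}A_h\to A\text{ in }L^4&\text{if }p=2,\\ h^{p-2}\|A_h\|_4^2\to0&\text{if }p\ge3.\end{cases}
\end{equation}
If $A$ is smooth, take $A_h=A$ and $V_h=V$. Otherwise take $A_h=\mathcal J_sA$ and $V_h=\mathcal J_sV$, with $s=\e_h\sqrt h$ and $\e_h\to0$. The first two conditions follow from Lemma~\ref{lem:smooth}. For $k\le4$ the third follows from the Sobolev embedding.

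For $4<k\le4(p-1)$, Lemma~\ref{lem:smooth}(a) gives $\|\mathcal J_sA\|_4\le Cs^{-(k-4)/4}\|A\|_{2k/(k-2)}$. Approximating $A$ by bounded functions improves this to $\|\mathcal J_sA\|_4=o(s^{-(k-4)/4})$. Thus $h^{p-2}\|\mathcal J_{\e\sqrt h}A\|_4^2\to0$ for each fixed $\e$, and the third condition holds if $\e_h\to0$ slowly enough.

Fix smooth maps $w:\S\to\R^n$ and $\beta:\Omega\to\R^n$, and define
\[
R_h=\exp(h^{p-1}A_h)\in\SO(n),\qquad u_h=F+h^{p-1}V_h+h^pw+hR_hy+h^{p+1}\beta .
\]
By \eqref{identity}, the field $G_h=h^{-p}(Du_h-R_h)$ satisfies $G_hP^\perp=\nabla_y\beta$ and
\begin{align*}
G_h(P+h\Sigma)={}&\nabla_\S w+h^{-1}(\nabla_\S V_h-A_hP)-h^{-p}(R_h-\Id-h^{p-1}A_h)P\\
&+h^{1-p}dR_h[y]+h\nabla_H\beta .
\end{align*}
For skew-symmetric $N$ we have $|\exp N-\Id-N-\frac12N^2|\le C|N|^2\min(1,|N|)$. We also have
\[
h^{1-p}dR_h=\int_0^1\exp(th^{p-1}A_h)\,dA_h\,\exp((1-t)h^{p-1}A_h)\,dt .
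\]
So \eqref{approx} and dominated convergence give, strongly in $L^2(\Omega)$,
\[
G_h\to G=\nabla_\S w+\tfrac12\delta_{m0}A^TAP+dA[y]+\nabla_y\beta .
\]
In particular $u_h$ converges to $A$. Since $R_h^TDu_h=\Id+h^pR_h^TG_h$, formula \eqref{density} and the strong form of \eqref{linearize} give
\[
\lim h^{-2p}E_{\S_h}[u_h]=\fint_\Omega|\sym(G+K)|^2 .
\]
By \eqref{absorb}, the infimum of the right-hand side over $\beta$ is $\fint_\S Q_x(\ell(w)+\frac12\delta_{m0}PA^TAP,dA)$. The infimum of this over $w$ is $I(A)$. A diagonal argument completes the proof of Theorem~\ref{thm:Gamma}.\qed

\subsection{Proof of Theorems~\ref{thm:scaling} and \ref{thm:limit} (limit of infima)}
It remains to compare the cross-sectional energy \eqref{Q} with the curvature.

\begin{lemma}\label{lem:norm}
There are $c,C>0$, depending only on $n,k,m$, such that
\[
c|\nabla^m\Riem(x)|^2\le Q_x^-\le Q_x(0,0)\le C|\nabla^m\Riem(x)|^2\qquad\text{for all }x\in\S .
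\]
\end{lemma}

\begin{proof}
The upper bound follows by taking $\beta=0$.

For the lower bound we may assume, by continuity, that $x$ is an interior point. Use $u_0-F(x)$ as coordinates $\xi$ near $x$. By Lemma~\ref{lem:exp}, $\g=\Id-2\sym K(x,P^\perp\xi)+O(|\xi|^{p+1})$. Hence $\nabla^m\Riem(x)$ is a universal linear function of the polynomial $y\mapsto\Riem_y$.

This polynomial belongs to the finite-dimensional space of $p$-homogeneous polynomials with symmetric matrix values that satisfy $\Riem_yy=0$. On this space, $Q_x^-$ is a nonnegative quadratic form that depends only on $n,k,m$. It suffices to show that it is definite. Suppose then that
\[
\sym(e+L[y]+\nabla_y\beta+K)=0\quad\text{on }B_x .
\]
We examine the three blocks of this equation.

The tangential block says that $P\Riem_yP$ is affine in $y$. Since it is homogeneous of degree $p\ge2$, it vanishes.

The mixed block says that, for $X\in T_x\S$,
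\[
P^\perp L(X)y+\operatorname{grad}_y\langle\beta,X\rangle+\frac{2p}{(p+1)!}P^\perp\Riem_yX=0 .
\]
The first and third terms are polynomials orthogonal to $y$. Therefore $\langle\beta,X\rangle$ is a polynomial that is constant along rays, so it is constant. Then $P^\perp\Riem_yX$ is linear in $y$, and so it vanishes.

The normal block says that $b=P^\perp\beta$ satisfies
\[
\sym\nabla_yb=-\frac{p-1}{(p+1)!}P^\perp\Riem_yP^\perp .
\]
The second derivatives of $b$ are combinations of first derivatives of $\sym\nabla_yb$, so $b$ is a polynomial. We may replace it by its homogeneous part of degree $p+1$. Applying the equation to $y$ and using Euler's identity, we get $pb+\operatorname{grad}_y\langle b,y\rangle=0$. Pairing with $y$ gives $(2p+2)\langle b,y\rangle=0$. Hence $b=0$, and $P^\perp\Riem_yP^\perp=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Let $m<\infty$. Apply part 3 of Theorem~\ref{thm:Gamma} to $A=0$, and then parts 1 and 2 to almost minimizers. For every $k$, this gives
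\[
\fint_\S Q_x^-\le\liminf_{h\to0}\frac{\inf E_{\S_h}}{h^{2p}}\le\limsup_{h\to0}\frac{\inf E_{\S_h}}{h^{2p}}\le I(0)\le\fint_\S Q_x(0,0).
\]
Lemma~\ref{lem:norm} now proves the first claim.

If $m=\infty$, Lemma~\ref{lem:exp} holds for every $p$, so $E_{\S_h}[u_0]=O(h^N)$ for every $N$. If $\g$ is also analytic, then $\Riem$ vanishes near $\S$. The proof of Lemma~\ref{lem:exp} then gives $du_0=\theta$, so $E_{\S_h}[u_0]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Along any sequence $h\to0$, suitably rotated almost minimizers subconverge to some $A_*\in\cA$. Parts 2 and 3 of Theorem~\ref{thm:Gamma} show that, along this subsequence,
\[
I(A_*)\le\liminf h^{-2p}\inf E_{\S_h}\le\limsup h^{-2p}\inf E_{\S_h}\le I(A)\qquad\text{for all }A\in\cA .
\]
So $A_*$ minimizes $I$ and the limit is $\min I$. It is positive by Lemma~\ref{lem:norm}.

On an arc every one-form is exact. Hence $\cB$ contains all tangential $L^2$ strains, and $dA$ is an arbitrary $\mathfrak{so}(n)$-valued one-form in $L^2$. We may therefore minimize over $e$ and $dA$ pointwise, and $\min I=\fint_\S Q^-_x$. The case of a point is immediate.
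\end{proof}

\section{Failure of the von K\'arm\'an limit for $k\ge5$}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. We call a tangential symmetric $L^2$ field a \emph{self-stress} if it is orthogonal to $\cB$. We construct a rotationally symmetric $\S$ that has exactly one symmetric self-stress, up to scalar multiples. This self-stress is so concentrated at one point that the body can release it by buckling there, at an arbitrarily small cost in bending.

\subsection{A smooth profile with a singular stress}
The difficulty is to keep the mid-surface smooth at the singular point. We achieve this by parametric resonance, in the spirit of the counterexamples to unique continuation that go back to Pli\'s \cite{Pli63}.

\begin{lemma}\label{lem:ode}
Let $\Lambda>1$ and $\gamma>0$. There are $\varphi\in C^\infty([0,1])$, vanishing to infinite order at $0$, and $\psi\in C^\infty((0,1])$, positive on $(0,1)$ and with $\psi(1)=0$, such that
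\begin{equation}\label{ode}
(\psi\varphi')'=\Lambda\psi'\varphi/r,\qquad\varphi'-\Lambda\varphi/r\ne0\ \text{ a.e.},
\end{equation}
and, for $r\le1/2$,
\begin{equation}\label{psi}
\psi\ge cr^\gamma,\qquad\psi+r|\psi'|\le Cr^\gamma|\log r|^C .
\end{equation}
\end{lemma}

\begin{proof}
Substitute $r=e^{-t}$, $\varphi=r^\Lambda\Phi(t)$ and $\psi=r^{1-2\Lambda}\mu(t)$. Then $\varphi'-\Lambda\varphi/r=-r^{\Lambda-1}\dot\Phi$, and the equation in \eqref{ode} becomes
\begin{equation}\label{osc}
\frac d{dt}(\mu\dot\Phi)+\varpi^2\mu\Phi=0,\qquad\varpi^2=\Lambda(\Lambda-1).
\end{equation}
Let $\lambda=\gamma+2\Lambda-1$. Choose a smooth $\mu$ on $[0,1]$, positive on $(0,1]$, with $\mu=t$ near $0$ and $\mu=1$ near $1$. Let $\Phi$ be the solution that equals the Bessel function $J_0(\varpi t)$ near $0$.

Fix a large integer $j_0$, and keep $\mu=1$ until a zero $t_{j_0}>1$ of $\Phi$. For $j\ge j_0$, starting from a zero $t_j$ of $\Phi$, continue $\mu$ and $\Phi$ by the following cycle.
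\begin{enumerate}
\item[(i)] On $[t_j,t_j+1/j]$, increase $\log\mu$ by $\log j$.
\item[(ii)] Keep $\mu$ constant until the first zero $t_j'\ge t_j+1$ of $\dot\Phi$.
\item[(iii)] On $[t_j',t_j'+1/j]$, decrease $\log\mu$ to the value $-\lambda(t_j-t_{j_0})$.
\item[(iv)] Keep $\mu$ constant until the first zero $t_{j+1}\ge t_j'+1$ of $\Phi$.
\end{enumerate}
In (i) and (iii) we use rescaled copies of one smooth monotone profile, which is constant near its endpoints.

We have $2\le t_{j+1}-t_j\le2+2\pi/\varpi$. So $t$ is comparable to $j$ on the $j$-th cycle, for large $j$, and in (iii) $\mu$ decreases by a factor of at most $Cj$. Moreover $-C\le\log\mu+\lambda t\le C+\log j$, and each derivative of $\log\mu$ grows at most polynomially in $t$. This gives \eqref{psi}.

Consider the amplitude $\rho=(\dot\Phi^2+\varpi^2\Phi^2)^{1/2}$, which satisfies $\frac d{dt}\rho^2=-2(\dot\mu/\mu)\dot\Phi^2$. It is constant in (ii) and (iv).

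In (i) it does not increase. Since $\Phi(t_j)=0$, we have $|\Phi|\le\rho(t_j)/j$ on that interval. Integrating \eqref{osc} gives
\[
|\dot\Phi(t_j+1/j)|\le\rho(t_j)/j+\varpi^2\rho(t_j)/j^2 .
\]
Thus (i) multiplies the amplitude by at most $C/j$.

In (iii) we start from $\dot\Phi(t_j')=0$. Integrating \eqref{osc} gives $|\dot\Phi|\le C\max|\Phi|$, where the maximum is taken over $[t_j',t_j'+1/j]$. Hence $\max|\Phi|\le|\Phi(t_j')|+(C/j)\max|\Phi|$. These constants do not depend on $j_0$. So, for $j_0$ large, $\rho\le C\rho(t_j')$ throughout (iii).

Altogether, $\rho(t_{j+1})\le C\rho(t_j)/j$, and $\rho\le C\rho(t_j)$ on the $j$-th cycle. Therefore $\rho=O(e^{-Nt})$ for every $N$. By \eqref{osc}, the same holds for all derivatives of $\Phi$. Thus $\varphi$ is smooth and vanishes to infinite order at $0$. Finally, the zeros of $\dot\Phi$ in $t>0$ are isolated, since $\ddot\Phi=-\varpi^2\Phi\ne0$ at each of them.
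\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}
Since $k\ge5$, we can choose $\gamma$ with
\begin{equation}\label{gamma}
\frac k2-1<\gamma<k-3 .
\end{equation}
Let $\varphi,\psi$ be given by Lemma~\ref{lem:ode}, with $\Lambda=2k/(k-1)$.

\paragraph{The mid-surface}
Write $\R^n=\R^k\oplus\mathrm{Sym}_0(k)\oplus\R\nu$, where $\mathrm{Sym}_0(k)$ is the space of trace-free symmetric $k\times k$ matrices and $\nu$ is a unit vector. For $x$ in the closed unit ball $D\subset\R^k$, put $r=|x|$, $\omega=x/r$ and
\[
F(x)=\big(x,\ \varphi(r)(\omega\otimes\omega-\Id/k),\ 0\big),\qquad\S=F(D).
\]
This is a smooth embedding, and it extends smoothly beyond $r=1$. The group $\mathrm O(k)$ acts orthogonally on $\R^n$ and preserves $\S$. Hence it preserves $\cB$.

\paragraph{Its invariant self-stresses}
We write a stress in the coordinates $x$ as a tensor density $\sigma^{ij}$, so that its pairing with a strain is $\langle\sigma,e\rangle=\int_D\sigma^{ij}e_{ij}\,dx$. An $L^2$ field $\sigma$ is a self-stress if and only if
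\begin{equation}\label{self}
\int_D\sigma^{ij}\,\partial_iF\cdot\partial_jw\,dx=0\qquad\text{for all }w\in C^\infty(D;\R^n).
\end{equation}
An invariant field has the form $\sigma=a(r)\,\omega\otimes\omega+b(r)(\Id-\omega\otimes\omega)$. Put $\tilde\psi=r^{k-1}a$. The entries of $\omega\otimes\omega-\Id/k$ are spherical harmonics with eigenvalue $2k=(k-1)\Lambda$. So on $0<r<1$ the equation $\partial_j(\sigma^{ij}\partial_iF)=0$ is equivalent to
\begin{equation}\label{radial}
\tilde\psi'=(k-1)r^{k-2}b,\qquad(\tilde\psi\varphi')'=\Lambda\tilde\psi'\varphi/r .
\end{equation}
For $\sigma\in L^2$, the first equation makes $\tilde\psi$ locally absolutely continuous. Comparing the second with \eqref{ode} gives $(\tilde\psi/\psi)'(\varphi'-\Lambda\varphi/r)=0$ a.e. Hence $\tilde\psi$ is a constant multiple of $\psi$.

Conversely, let $\sigma_0$ be the solution of \eqref{radial} with $\tilde\psi=\psi$. By \eqref{psi}, $|\sigma_0|\le Cr^{\gamma+1-k}|\log r|^C$ near $0$. So $\sigma_0\in L^2$, by the first inequality in \eqref{gamma}. When we integrate \eqref{self} by parts, the boundary term at $r=1$ vanishes because $\psi(1)=0$. The boundary term on a small sphere is $O(\psi(r))$, which tends to $0$. Thus $\sigma_0$ is a self-stress, and it spans the invariant ones.

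The orthogonal projection onto the self-stresses commutes with the group action. We conclude that
\begin{equation}\label{criterion}
\text{an invariant $L^2$ strain $e$ belongs to $\cB$ if and only if }\langle\sigma_0,e\rangle=0 .
\end{equation}
For a smooth radial function $v$ supported in an annulus,
\begin{equation}\label{pair}
\langle\sigma_0,dv\otimes dv\rangle=|\mathbb S^{k-1}|\int_0^1\psi\,(v')^2\,dr .
\end{equation}

\paragraph{The metric}
Fix a nonzero smooth radial function $v_0$ supported in $\{1/2<r<1\}$, and let $\tau=dv_0\otimes dv_0$. Let $\M$ be a thin Euclidean tubular neighborhood of a slight extension of $\S$, with nearest point projection $\pi$ and normal coordinate $z$. Define
\[
\g=\euc+|z|^2\,\pi^*\tau .
\]
The function $|z|$ has the same unit gradient for $\g$ as for $\euc$, so the normal segments are also geodesics of $\g$. The two metrics agree to first order along $\S$. Hence \eqref{H} holds, and $u_0$ is the inclusion map.

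Lemma~\ref{lem:exp}, with $p=2$, gives $\sym K=-\frac12|y|^2\tau$. In particular $\Riem|_\S\not\equiv0$, that is, $m=0$. Let $\kappa=\frac12\fint_{B_x}|y|^2$. Since $\sym\nabla_y\beta$ has no tangential block,
\[
Q_x(e,0)=\fint_{B_x}\big|e-\tfrac12|y|^2\tau\big|^2dy=|e-\kappa\tau|^2+Q_x(\kappa\tau,0).
\]
By \eqref{criterion} and \eqref{pair}, $\tau\notin\cB$. Therefore
\begin{equation}\label{gap}
I(0)=\dist^2(\kappa\tau,\cB)+I_0>I_0,\qquad\text{where }I_0=\fint_\S Q_x(\kappa\tau,0).
\end{equation}

\paragraph{Buckling at the singular point}
Fix a nonzero $\chi\in C_c^\infty((1,2))$. For small $s>0$, let
\[
v_s=\alpha_s\,s^{(1-\gamma)/2}\chi(r/s).
\]
By \eqref{psi}, $\int\psi\,(v_s')^2dr\ge c\alpha_s^2$. So we can choose bounded constants $\alpha_s$ for which
\[
\big\langle\sigma_0,\ \kappa\tau-\tfrac12dv_s\otimes dv_s\big\rangle=0 .
\]
By the second inequality in \eqref{gamma},
\[
\|v_s\|_{W^{2,2}}^2\le Cs^{k-3-\gamma}\to0 .
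\]
Set $A_s=\nu\otimes\operatorname{grad}v_s-\operatorname{grad}v_s\otimes\nu$, where the gradient is taken on $\S$. Since $\nu$ is a constant normal vector, $A_sP=\nabla_\S(v_s\nu)$. Thus $A_s$ is a smooth element of $\cA$. Moreover $PA_s^TA_sP=dv_s\otimes dv_s$, and $A_s\to0$ in $W^{1,2}$.

By \eqref{criterion}, the strain $e=\kappa\tau$ is admissible in the definition of $I(A_s)$. Hence
\[
\limsup_{s\to0}I(A_s)\le\lim_{s\to0}\fint_\S Q_x(\kappa\tau,dA_s)=I_0 .
\]
Part 3 of Theorem~\ref{thm:Gamma} applies to each smooth $A_s$, in every dimension. A diagonal argument therefore gives configurations $u_h$ that converge to $0$ and satisfy $\limsup h^{-4}E_{\S_h}[u_h]\le I_0$. By \eqref{gap}, $I_0<I(0)$, which proves Theorem~\ref{thm:example}.\qed

\end{document}
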